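\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.7cm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{exa}[thm]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\X}{\mathbb X}
\newcommand{\sP}{\mathscr P}
\newcommand{\sL}{\mathscr L}
\newcommand{\sG}{\mathscr G}
\newcommand{\sC}{\mathscr C}
\newcommand{\sD}{\mathscr D}
\newcommand{\dd}{\mathrm d}
\newcommand{\mi}{\mu_\infty}
\newcommand{\Sob}{W^{1,2}_{\mu_\infty}}
\allowdisplaybreaks

\title{\bf Local Convergence near Equilibria for Distribution-Dependent SDEs:\\ A Proof by First-Order Estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

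\begin{document}
\maketitle

\begin{abstract}
A distribution dependent SDE may have several stationary distributions, so convergence to one of them is a local question. S.-Q. Zhang proved that exponential decay of the frozen and the linearized semigroups implies local exponential convergence in a generalized Kantorovich--Rubinstein metric. We give a short proof of this theorem, with the same rates and under fewer assumptions. One factor of the quadratic remainder is measured in a stronger norm, obtained by adding $1$ to the modulus of continuity. The reverse Poincar\'e inequality is then the only smoothing estimate required. The proof uses no Hessian bound, no Malliavin calculus, no Dini condition and no pointwise regularity of the linearized semigroup.
\end{abstract}

\noindent AMS Subject Classification (2020): primary 60H10; secondary 35B35

\noindent Keywords: distribution dependent SDEs; stationary distributions; linearized stability; reverse Poincar\'e inequality

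\section{Introduction}

Distribution dependent stochastic differential equations (DDSDEs) go back to McKean \cite{McK}. It has been known since the work of Dawson \cite{Daw} that they can have several stationary distributions even when the noise is nondegenerate. One then asks whether a given stationary distribution attracts the solutions that start near it. For equations of gradient type this can be decided with the free energy, see e.g. \cite{MR,Tam}. For other equations one linearizes, as Cormier \cite{Co} did with the Lions derivative and Zhang \cite{Z} with the linear functional derivative. The purpose of this paper is to give a simpler proof of the main theorem of \cite{Z}.

Let $\sP$ be the set of probability measures on $\R^d$ and $B_t$ a $d$-dimensional Brownian motion on a filtered probability space. We study
\begin{equation}\label{main}
\dd X_t=b(X_t,\mu_t)\,\dd t+\sigma(X_t)\,\dd B_t,\qquad \mu_t=\sL_{X_t},
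\end{equation}
where $\sL_{X_t}$ is the law of $X_t$, and $b:\R^d\times\sP\to\R^d$ and $\sigma:\R^d\to\R^d\otimes\R^d$ are measurable. Given a stationary distribution $\mi$, put $Z=b(\cdot,\mi)$. The frozen equation
\begin{equation}\label{frozen}
\dd Y^x_t=Z(Y^x_t)\,\dd t+\sigma(Y^x_t)\,\dd B_t,\qquad Y_0^x=x,
\end{equation}
has semigroup $P_tf(x)=\E f(Y_t^x)$ and generator $L=\frac12{\rm Tr}(\sigma\sigma^*\nabla^2)+Z\cdot\nabla$.

Let us describe the idea. With $\nu_t=\mu_t-\mi$ and $h_t=b(\cdot,\mu_t)-Z$, It\^o's formula gives
\[
\nu_t(f)=\nu_0(P_tf)+\int_0^t\mi(h_s\cdot\nabla P_{t-s}f)\,\dd s+\int_0^t\nu_s(h_s\cdot\nabla P_{t-s}f)\,\dd s .
\]
To first order in $\nu$, the middle term is $\int_0^t\nu_s(\bar AP_{t-s}f)\,\dd s$ for an integral operator $\bar A$, and $L+\bar A$ generates the linearized semigroup $Q_t$. The difficulty is to show that the last term is quadratic. The metric $\|\cdot\|_{V,\phi}$ of \cite{Z} is dual to functions with weight $V$ and modulus of continuity $\phi$. A bound by $\|\nu_s\|_{V,\phi}^2$ therefore needs a modulus of continuity for the gradient of the semigroup. For this purpose \cite{Z} differentiates the stochastic flow twice, derives a Hessian estimate from the Bismut formula, and proves that $Q_tf$ is a classical solution of the linearized equation.

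We do not try to bound the last term by $\|\nu_s\|_{V,\phi}^2$. We bound it by
\[
\|\nu_s\|_{V,\phi}\,\|\nu_s\|_{V,1+\phi}.
\]
The second norm dominates the $V$-weighted total variation, so only the size of $\nabla P_{t-s}f$ matters. The stronger norm costs a factor $s^{-1/2}$ and the gradient costs $(t-s)^{-1/2}$. Both bounds come from the reverse Poincar\'e inequality, and their product has a bounded integral. The same inequality yields the generation of $Q_t$. After that, $Q_t$ enters only through a Volterra identity, for which its $L^2(\mi)$ theory suffices.

Several ingredients come from earlier work. The setting, the integral equation \eqref{Qeq}, the bounds \eqref{Qdecay} and \eqref{Abound}, and the use of a first exit time are from \cite{Z}. Expanding around the frozen semigroup and resolving the linear part by a Volterra equation is the method of \cite{Co}, developed further in \cite{CC}. These two papers treat additive noise and drifts that are affine in the law. Carrying a decay rate from one space to another by Duhamel's formula is in the spirit of \cite{GMM}. Lemma \ref{lem-rp} is the Bakry--\'Emery interpolation argument, see \cite[Section 4.7]{BGL}, and \cite{RW} for multiplicative noise. Proposition \ref{prp-gen} is a perturbation argument of Dyson--Phillips and Miyadera--Voigt type, see \cite[Chapter III]{EN}. Auxiliary norms weighted by a power of $t$ go back to Fujita and Kato \cite{FK}, and bounds on total variation by a Wasserstein distance are known for DDSDEs, see e.g. \cite{HW}. What we add is the use of the pair of norms above to remove second derivatives from the stability proof. The later papers \cite{CC,FZ,Z2}, on metastability, other metrics and instability respectively, also work with Hessian bounds.

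Section 2 states the theorem and compares it with \cite{Z}. Section 3 proves the gradient estimates for $P_t$, and Section 4 constructs $Q_t$. The theorem is proved in Section 5, and an example is checked in Section 6.

\medskip
\noindent{\bf Notation:}\\
$\bullet$ $C_b^1$ is the space of bounded functions with bounded continuous gradient. We write $\mu(f)=\int f\,\dd\mu$ and $\sP_U=\{\mu\in\sP:\mu(U)<\infty\}$.\\
$\bullet$ $\|\cdot\|_2$ is the norm of $L^2(\mi)$, and $\sD(L)$ is the domain of the generator of $P_t$ on this space. The space $\Sob=\{f\in W^{1,2}_{loc}:f,|\nabla f|\in L^2(\mi)\}$ has the norm $\|f\|_{1,2}=\|f\|_2+\|\nabla f\|_2$.\\
$\bullet$ In the proofs, $C$ may change from line to line. It never depends on time, on the test function or on the solution of \eqref{main}.

\section{Main Result}

Let $\sG$ be the set of nondecreasing $\phi:[0,\infty)\to[0,\infty)$ such that $\phi(0+)=0<\phi(1)$ and $\phi(r)/r$ is nonincreasing. Every $\phi\in\sG$ satisfies
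\begin{equation}\label{philow}
\phi(r)\ge\phi(1)(r\wedge1).
\end{equation}
For $\phi\in\sG$ and a continuous $V\ge1$, let $\sP_{V,\phi}=\{\mu\in\sP:\mu((1+\phi(|\cdot|))V)<\infty\}$ and
\[
\|g\|_{V,\phi}=\sup_{x\ne y}\frac{|g(x)-g(y)|}{\phi(|x-y|)(V(x)+V(y))},\qquad
\|\mu-\nu\|_{V,\phi}=\sup_{\|g\|_{V,\phi}\le1}(\mu-\nu)(g),\quad\mu,\nu\in\sP_{V,\phi}.
\]
Functions with $\|g\|_{V,\phi}<\infty$ are continuous. The inequality $|(\mu-\nu)(g)|\le\|\mu-\nu\|_{V,\phi}\|g\|_{V,\phi}$ also holds for $\R^d$-valued $g$, as one sees by taking scalar products with unit vectors.

\begin{defn}
A linear functional derivative of $u:\sP_{V,\phi}\to\R$ is a measurable map $(\mu,z)\mapsto D^F_\mu u(z)$ with the following properties. It is bounded by a multiple of $(1+\phi(|z|))V(z)$, uniformly for $\mu$ in bounded sets, and
\[
u(\mu)-u(\nu)=\int_0^1(\mu-\nu)\big(D^F_{\theta\mu+(1-\theta)\nu}u\big)\,\dd\theta,\qquad\mu,\nu\in\sP_{V,\phi}.
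\]
As in \cite{Z}, it is normalized by $\mu(D^F_\mu u)=0$.
\end{defn}

Write $D^F_\mu b(x,z)$ for the derivative of $b(x,\cdot)$, and $D(x,z)=D^F_{\mi}b(x,z)$. Thus $\mi(D(x,\cdot))=0$. In the following assumptions $K$ and $\sigma_0$ are positive constants.

\begin{description}
\item[(A0)] $\mi$ is an invariant probability measure of \eqref{frozen}.

\item[(A1)] $Z\in C^1$ and $\langle\nabla Z(x)v,v\rangle\le K|v|^2$ for all $x,v\in\R^d$.

\item[(A2)] $\sigma\in C^1_b$ and $\sigma\sigma^*\ge\sigma_0^2$.

\item[(A3)] There are $\phi\in\sG$ and $C^2$ functions $U,V\ge1$, with $U(x)\to\infty$ as $|x|\to\infty$, such that
\begin{gather}
(1+\phi(|x|))V(x)\le KU(x),\qquad\mi(U^2)<\infty,\label{UV}\\
LW\le KW,\qquad|\nabla W|\le KW,\qquad W\in\{U,V\}.\label{Lyap}
\end{gather}
For every $\mu\in\sP_U$, the drift $b(\cdot,\mu)$ is continuous and
\begin{equation}\label{bLip}
\sup_x|b(x,\mu)-Z(x)|\le K\|\mu-\mi\|_{V,\phi}.
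\end{equation}

\item[(A4)] Each $b(x,\cdot)$ has a linear functional derivative, and for some $F\in L^2(\mi)$,
\begin{gather}
|D(x,z)|\le F(x)(1+\phi(|z|))V(z),\qquad\|D(x,\cdot)\|_{V,\phi}\le F(x),\label{DF}\\
\|D^F_\mu b(x,\cdot)-D(x,\cdot)\|_{V,\phi}\le K\|\mu-\mi\|_{V,\phi},\qquad x,z\in\R^d,\ \mu\in\sP_U.\label{DLip}
\end{gather}
\end{description}

A \emph{solution} of \eqref{main} always means one for which $t\mapsto\mu_t(U)$ is locally bounded. The solution considered in \cite{Z}, which is obtained there from \cite{Ren} for each $\mu_0\in\sP_U$, has this property. Our estimates apply to every solution, so well-posedness plays no role in the proof. Define
\[
\bar Af(z)=\int_{\R^d}D(x,z)\cdot\nabla f(x)\,\mi(\dd x),\qquad f\in\Sob.
\]

\begin{thm}\label{thm}
{\rm(1)} Assume {\bf(A0)}--{\bf(A2)} and $D\in L^2(\mi\times\mi)$; the last condition follows from \eqref{UV} and \eqref{DF}. Then $\sD(L)\subset\Sob$, the operator $L+\bar A$ with domain $\sD(L)$ generates a $C_0$-semigroup $Q_t$ on $L^2(\mi)$, and $\mi(Q_tf)=\mi(f)$ for all $f\in L^2(\mi)$.

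\smallskip
\noindent{\rm(2)} Assume {\bf(A0)}--{\bf(A4)}, and that for some $C_P,C_Q\ge1$ and $\lambda_P,\lambda_Q>0$,
\begin{align}
\|P_tf\|_{V,\phi}&\le C_Pe^{-\lambda_Pt}\|f\|_{V,\phi}&&\text{if }\|f\|_{V,\phi}<\infty,\label{Pexp}\\
\|Q_tf\|_2&\le C_Qe^{-\lambda_Qt}\|f\|_2&&\text{if }f\in L^2(\mi),\ \mi(f)=0.\label{Qexp}
\end{align}
Put $\lambda=\lambda_P\wedge\lambda_Q$ and $H(t)=1+\min\{t,|\lambda_P-\lambda_Q|^{-1}\}$, where $0^{-1}=\infty$. There are $C_0\ge1$ and $\delta_0>0$ such that every solution with $a_0:=\|\mu_0-\mi\|_{V,\phi}<\delta_0$ satisfies
\begin{equation}\label{conv}
\|\mu_t-\mi\|_{V,\phi}\le C_0H(t)e^{-\lambda t}a_0,\qquad t\ge0.
\end{equation}
Apart from the fixed data $d,K,\sigma,\phi$, these constants depend only on $C_P$, $\lambda_P$, $C_Q$, $\lambda_Q$, $V$, $\|F\|_2$ and $\mi$.

\smallskip
\noindent{\rm(3)} In the setting of {\rm(2)}, suppose that $I_\phi:=\int_0^1\frac{\phi(s)}s\dd s<\infty$, and put $\rho(\ell)=I_\phi^{-1}\wedge\frac{2\ell}{\phi(1)}$. There is $C\ge1$, depending on the same quantities, such that for every solution with $a_0>0$, every $\epsilon\in(0,1)$ and every $t\ge0$,
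\[
a_0<\frac{(\epsilon\lambda)^2\wedge1}{16C^2}\,\rho((1-\epsilon)\lambda)
\quad\Longrightarrow\quad
\|\mu_t-\mi\|_{V,\phi}<\frac{2Ce^{-(1-\epsilon)\lambda t}}{(\epsilon\lambda)\wedge1}\,a_0,
\]
and, if $\lambda_P\ne\lambda_Q$,
\[
a_0<\frac{(\lambda_P-\lambda_Q)^2}{16C^2}\,\rho(\lambda)
\quad\Longrightarrow\quad
\|\mu_t-\mi\|_{V,\phi}<\frac{2Ce^{-\lambda t}}{|\lambda_P-\lambda_Q|\wedge1}\,a_0.
\]
\end{thm}

\begin{rem}
Parts (1) and (3) are the conclusions of \cite[Theorem 2.1]{Z}. The strict inequalities require $a_0>0$; when $a_0=0$, part (2) gives $\mu_t=\mi$.

Our assumptions follow from the assumptions (H0)--(H4) of \cite{Z}, where $U,V,\phi$ are called $U_0,V_0,\phi_0$. Indeed, (A0), (A1), (A2) and (A4) are contained in (H0), (H1), (H2) and (H4) respectively. Two observations show that (A3) follows from (H1)--(H3). First, \cite{Z} takes $\phi^2(\sqrt{\cdot})$ concave, which makes $\phi(r)^2/r^2$ nonincreasing. Second, it assumes
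\[
Z\cdot\nabla U\le C(U+\mi(U)),\quad Z\cdot\nabla V\le CV,\quad
|\sigma^*\nabla W|+\|\sigma\sigma^*\nabla^2W\|\le CW\quad(W=U,V),
\]
and these give \eqref{Lyap} by ellipticity. Likewise, each of the two sets of assumptions in \cite[Theorem 2.1(1)]{Z} implies those of our part (1).
\end{rem}

\begin{rem}
Parts (1) and (2) dispense with several assumptions of \cite{Z}. Among them are the Dini condition $I_\phi<\infty$, all conditions on second derivatives of $b$ and $\sigma$, and the condition
\begin{equation}\label{extra}
|b(x,\mu)-b(x,\nu)-b(y,\mu)+b(y,\nu)|\le C\phi(|x-y|)\|\mu-\nu\|_{V,\phi}.
\end{equation}
\end{rem}

In the next example \eqref{extra} fails for all $V$ and $\phi$, because $\sin(x^3)$ is not uniformly continuous.

\begin{exa}\label{exa}
Let $\beta\ne0$, let $\gamma$ be the standard Gaussian measure on $\R$, and consider
\[
\dd X_t=-X_t\,\dd t+\beta\sin(X_t^3)\,\E[\sin X_t]\,\dd t+\sqrt2\,\dd B_t .
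\]
If the $L^1$-Wasserstein distance $\mathbb W_1(\mu_0,\gamma)$ is small enough, then
$\mathbb W_1(\mu_t,\gamma)\le C(1+t)e^{-t}\,\mathbb W_1(\mu_0,\gamma)$ for all $t\ge0$.
\end{exa}

\section{Regularity of the frozen diffusion}

Under (A1) and (A2) the coefficients of \eqref{frozen} are locally Lipschitz and monotone, so the equation has a unique global solution. Besides basic stochastic calculus and semigroup theory, we quote two textbook facts. Both are qualitative, and both hold whenever $Z$ and $\sigma$ are locally Lipschitz and $\sigma\sigma^*\ge\sigma_0^2$.
\begin{description}
\item[(F1)] For every bounded continuous $f$ there is a bounded $u\in C([0,\infty)\times\R^d)\cap C^{1,2}((0,\infty)\times\R^d)$ with $\partial_tu=Lu$ and $u(0,\cdot)=f$. See \cite[Theorem 2.2.1]{LB}.
\item[(F2)] If $\mu\in\sP$ and $\mu(Lg)=0$ for all smooth compactly supported $g$, then $\mu$ has a continuous, strictly positive density. See \cite[Sections 1.6 and 1.7]{BKRS}.
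\end{description}
The first allows us to apply It\^o's formula to $P_tf$. The second is used only to know that $\Sob$ is a Banach space embedded in $L^2(\mi)$.

We begin with the reverse Poincar\'e inequality.

\begin{lem}\label{lem-rp}
Assume {\bf(A1)} and {\bf(A2)}, and let $f\in C_b^1$. Then $P_tf(x)$ is the function $u(t,x)$ of {\bf(F1)}, $\|\nabla P_tf\|_\infty\le e^{Ct}\|\nabla f\|_\infty$, and
\begin{equation}\label{rp}
|\nabla P_tf|^2\le\frac C{t\wedge1}\big(P_tf^2-(P_tf)^2\big),\qquad t>0.
\end{equation}
\end{lem}

\begin{proof}
By It\^o's formula, $s\mapsto u(t-s,Y_s^x)$ is a local martingale on $[0,t)$. It is bounded and continuous on $[0,t]$, hence a martingale there. Taking its mean gives $u(t,\cdot)=P_tf$, and taking its variance gives
\begin{equation}\label{var}
P_tf^2-(P_tf)^2=\int_0^tP_s|\sigma^*\nabla P_{t-s}f|^2\,\dd s .
\end{equation}
Drive $Y^x$ and $Y^y$ by the same Brownian motion. By (A1), (A2) and It\^o's formula, $\E|Y_s^x-Y_s^y|^2\le e^{\kappa s}|x-y|^2$ for a constant $\kappa>0$. For $g\in C_b^1$, the Cauchy--Schwarz inequality then yields
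\[
|P_sg(x)-P_sg(y)|^2\le e^{\kappa s}|x-y|^2\,\E\int_0^1|\nabla g|^2\big(Y_s^x+\theta(Y_s^y-Y_s^x)\big)\dd\theta .
\]
Letting $y\to x$, we get $|\nabla P_sg|^2\le e^{\kappa s}P_s|\nabla g|^2$. This proves the uniform bound and shows that $P_s$ preserves $C_b^1$. Taking $g=P_{t-s}f$, we see that the right side of \eqref{var} is at least $\sigma_0^2|\nabla P_tf|^2\int_0^te^{-\kappa s}\dd s$.
\end{proof}

For the rest of this section assume also (A3). For $W\in\{U,V\}$ we have $LW^4=4W^3LW+6W^2|\sigma^*\nabla W|^2\le CW^4$. It\^o's formula and Fatou's lemma give
\begin{equation}\label{mom}
P_tU^4\le e^{Ct}U^4,\qquad P_tV^4\le e^{Ct}V^4.
\end{equation}
Let $\sC$ be the space of continuous $f$ with $\sup|f|/U<\infty$.

\begin{lem}\label{lem-ext}
Let $f\in\sC$. Then $P_tf\in C^1$ for $t>0$, and \eqref{rp} holds. Moreover, there are $f_n\in C_b^1$ and a constant $c_f$ such that $f_n\to f$, $P_tf_n\to P_tf$ and $\nabla P_tf_n\to\nabla P_tf$ pointwise, with
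\[
|f_n|+|P_tf_n|+\sqrt{t\wedge1}\,|\nabla P_tf_n|\le c_fe^{Ct}U,\qquad t>0.
\]
\end{lem}

\begin{proof}
Choose $f_n\in C_b^1$ with $|f_n|\le|f|+1$ and $f_n\to f$ locally uniformly. The stated bound follows from \eqref{rp} and \eqref{mom}. Since $U\to\infty$, we have $\sup|f_n-f|/U^2\to0$. Hence $P_t(f_n-f)^2\to0$ locally uniformly, by \eqref{mom}. Applying \eqref{rp} to $f_n-f_m$ shows that $\nabla P_tf_n$ converges locally uniformly, and the remaining assertions follow.
\end{proof}

Now put $\psi=1+\phi$, and define $\|f\|_{V,\psi}$ by the same formula as $\|f\|_{V,\phi}$. We use this seminorm only for continuous $f$. Directly from the definition,
\begin{equation}\label{compare}
\|f\|_{V,\psi}\le\|f\|_{V,\phi},\qquad\|f\|_{V,\psi}\le\sup\frac{|f|}V,\qquad
|f(x)-f(0)|\le C\|f\|_{V,\psi}\,\psi(|x|)V(x).
\end{equation}
By \eqref{UV}, the last inequality shows that $\|f\|_{V,\psi}<\infty$ implies
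\begin{equation}\label{L2}
f\in\sC\subset L^2(\mi),\qquad\|f-\mi(f)\|_2\le C\|f\|_{V,\psi}.
\end{equation}
The next lemma says that $P_t$ turns the modulus $1+\phi$ into $\phi$.

\begin{lem}\label{lem-smooth}
Assume {\bf(A1)}--{\bf(A3)} and \eqref{Pexp}. If $\|f\|_{V,\psi}<\infty$, then
\begin{equation}\label{smooth}
\sup\frac{|\nabla P_tf|}V+\|P_tf\|_{V,\phi}\le\frac{Ce^{-\lambda_Pt}}{\sqrt{t\wedge1}}\|f\|_{V,\psi},\qquad t>0.
\end{equation}
\end{lem}

\begin{proof}
Let $\|f\|_{V,\psi}\le1$, and first let $t\le2$. Take independent solutions $Y,\tilde Y$ of \eqref{frozen} starting at $x,y$, and put $R=1\vee|x-y|$. By (A1) and the boundedness of $\sigma$, It\^o's formula for $(1+|Y_t-\tilde Y_t|^2)^2$ gives $\E|Y_t-\tilde Y_t|^4\le CR^4$. Since $\psi$ is nondecreasing and $\psi(r)/r$ is nonincreasing, $\psi(r)\le\psi(R)(1+r/R)$. Thus $\E\psi(|Y_t-\tilde Y_t|)^4\le C\psi(R)^4$. The Cauchy--Schwarz inequality and \eqref{mom} now give
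\begin{equation}\label{copies}
\E|f(Y_t)-f(\tilde Y_t)|^2\le C\psi(R)^2(V(x)+V(y))^2 .
\end{equation}
For $x=y$ the left side is twice the variance in \eqref{rp}, so $|\nabla P_tf|\le Ct^{-1/2}V$. We claim that
\[
|P_tf(x)-P_tf(y)|\le Ct^{-1/2}\phi(|x-y|)(V(x)+V(y)).
\]
For $|x-y|\le1$, integrate the gradient bound along the segment from $x$ to $y$, on which $V\le e^KV(x)$ by \eqref{Lyap}, and use \eqref{philow}. For $|x-y|>1$, use \eqref{copies} and $\psi(R)\le(1+\phi(1)^{-1})\phi(R)$. This proves \eqref{smooth} for $t\le2$.

For $t>2$, put $g=P_{t-2}P_1f$. By \eqref{Pexp} and the case already proved, $\|g\|_{V,\psi}\le\|g\|_{V,\phi}\le Ce^{-\lambda_Pt}$. Apply that case once more to $P_1g=P_tf$.
\end{proof}

\section{Generation of the linearized semigroup}

In this section we use only the assumptions of Theorem \ref{thm}(1). By (A0), $P_t$ is a $C_0$-semigroup of contractions on $L^2(\mi)$, and (F2) applies to $\mi$. Integrate \eqref{rp} against $\mi$ and use the density of $C_b^1$ in $L^2(\mi)$. This gives the first of the bounds
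\begin{equation}\label{PA}
\|P_tf\|_{1,2}\le Ct^{-1/2}e^t\|f\|_2,\qquad\|\bar Ag\|_2\le\|D\|_{L^2(\mi\times\mi)}\|\nabla g\|_2 .
\end{equation}
The second is the Cauchy--Schwarz inequality. Since $P_t=P_rP_{t-r}$ for $0<r<t$, the map $(t,f)\mapsto P_tf$ is continuous from $(0,\infty)\times L^2(\mi)$ to $\Sob$.

\begin{prp}\label{prp-gen}
The conclusions of Theorem \ref{thm}(1) hold. For $f\in L^2(\mi)$, the map $t\mapsto Q_tf$ is continuous from $(0,\infty)$ to $\Sob$, $\|Q_tf\|_{1,2}\le Ct^{-1/2}e^{Ct}\|f\|_2$, and
\begin{equation}\label{Qeq}
Q_tf=P_tf+\int_0^tP_{t-s}\bar AQ_sf\,\dd s\qquad\text{in }\Sob.
\end{equation}
If \eqref{Qexp} holds, then
\begin{equation}\label{Qdecay}
\|\nabla Q_tf\|_2\le\frac{Ce^{-\lambda_Qt}}{\sqrt{t\wedge1}}\|f-\mi(f)\|_2,\qquad t>0.
\end{equation}
\end{prp}

\begin{proof}
For $\omega>0$, let $\X$ be the Banach space of continuous $u:(0,\infty)\to\Sob$ with
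\[
\|u\|_\X:=\sup_{t>0}\sqrt t\,e^{-(1+\omega)t}\|u_t\|_{1,2}<\infty .
\]
Put $(\Gamma u)_t=\int_0^tP_{t-s}\bar Au_s\,\dd s$. This is continuous in $t$, by the substitution $s=t\theta$ and dominated convergence. From \eqref{PA} and $\sqrt t\le\sqrt s+\sqrt{t-s}$,
\[
\|\Gamma u\|_\X\le C\|u\|_\X\sup_{t>0}\int_0^te^{-\omega(t-s)}\Big(\frac1{\sqrt{t-s}}+\frac1{\sqrt s}\Big)\dd s\le\frac{6C}{\sqrt\omega}\|u\|_\X .
\]
The last step uses $r^{-1/2}\le\sqrt\omega+r^{-1/2}1_{\{r<1/\omega\}}$. Fix $\omega$ so large that $\|\Gamma\|\le\frac12$. Then \eqref{Qeq} has exactly one solution $Q_\cdot f\in\X$. It is linear in $f$, and $\|Q_\cdot f\|_\X\le C\|f\|_2$. Set $Q_0f=f$.

For $r>0$, the map $t\mapsto Q_{t+r}f$ lies in $\X$ and solves \eqref{Qeq} with initial value $Q_rf$. Uniqueness gives $Q_{t+r}=Q_tQ_r$, and also $Q_t1=1$. By \eqref{Qeq}, $\|Q_tf-P_tf\|_2\le C\sqrt t\,\|f\|_2$ for $t\le1$, so $Q_t$ is a $C_0$-semigroup. The normalization of $D$ gives $\mi(\bar Ag)=0$ for all $g\in\Sob$. Integrating \eqref{Qeq} against $\mi$ therefore yields $\mi(Q_tf)=\mi(f)$.

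Let $G$ be the generator of $Q_t$, and let $R_z=(z-L)^{-1}=\int_0^\infty e^{-zt}P_t\,\dd t$ for $z>1$. By \eqref{PA}, $\|R_zf\|_{1,2}\le C(z-1)^{-1/2}\|f\|_2$. Hence $\sD(L)\subset\Sob$, and for large $z$ the operator
\[
z-L-\bar A=(I-\bar AR_z)(z-L)
\]
is a bijection from $\sD(L)$ onto $L^2(\mi)$. The Laplace transform of \eqref{Qeq} shows that $g=(z-G)^{-1}f$ satisfies $g=R_z(f+\bar Ag)$. That is, $g\in\sD(L)$ and $(z-L-\bar A)g=f$. So $G$ and $L+\bar A$ have the same resolvent at $z$, and they coincide.

Finally, with $r=t\wedge1$ we have $\nabla Q_tf=\nabla Q_rQ_{t-r}(f-\mi(f))$. The bound on $\|Q_r\cdot\|_{1,2}$ and \eqref{Qexp} give \eqref{Qdecay}.
\end{proof}

\section{Proof of Theorem \ref{thm}}

Part (1) is contained in Proposition \ref{prp-gen}. We now work under the assumptions of part (2). Fix a solution and put
\[
\nu_t=\mu_t-\mi,\qquad a(t)=\|\nu_t\|_{V,\phi},\qquad v(t)=\sup\{\nu_t(f):f\text{ continuous},\ \|f\|_{V,\psi}\le1\}.
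\]
By \eqref{compare} and \eqref{UV}, $a(t)\le v(t)\le C(\mu_t+\mi)(U)$, so $a$ and $v$ are locally bounded. Truncation increases neither seminorm, so both suprema may be taken over bounded continuous functions. Hence $a$ and $v$ are lower semicontinuous, and in particular measurable.

Let $h_t=b(\cdot,\mu_t)-Z$ and
\[
r_t(x)=h_t(x)-\nu_t(D(x,\cdot))=\int_0^1\nu_t\big(D^F_{\mi+\theta\nu_t}b(x,\cdot)-D(x,\cdot)\big)\dd\theta .
\]
Conditions \eqref{bLip} and \eqref{DLip} give
\begin{equation}\label{hr}
\|h_t\|_\infty\le Ka(t),\qquad\|r_t\|_\infty\le Ka(t)^2 .
\end{equation}
For $g\in\Sob$, condition \eqref{DF} shows that $\bar Ag$ is defined at every point, belongs to $\sC$, and satisfies
\begin{equation}\label{Abound}
\|\bar Ag\|_{V,\phi}\le\|F\|_2\|\nabla g\|_2 .
\end{equation}
So $g\mapsto\nu_t(\bar Ag)$ is a linear functional on $\Sob$ of norm at most $\|F\|_2\,a(t)$. In view of \eqref{PA}, we may define
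\begin{equation}\label{eta}
\eta_t(f)=\nu_t(f)-\int_0^t\nu_s(\bar AP_{t-s}f)\,\dd s,\qquad f\in\sC.
\end{equation}
The next lemma shows that $\eta_t$ follows the frozen dynamics up to quadratic terms, and that $\nu_t$ is recovered from $\eta$ by means of $Q$.

\begin{lem}\label{lem-id}
For $f\in\sC$ and $t>0$,
\begin{align}
\eta_t(f)&=\nu_0(P_tf)+\int_0^t\big[\nu_s(h_s\cdot\nabla P_{t-s}f)+\mi(r_s\cdot\nabla P_{t-s}f)\big]\dd s,\label{id1}\\
\nu_t(f)&=\eta_t(f)+\int_0^t\eta_{t-s}(\bar AQ_sf)\,\dd s.\label{id2}
\end{align}
\end{lem}

\begin{proof}
First let $f\in C_b^1$. By Lemma \ref{lem-rp} we may apply It\^o's formula to $P_{t-s}f(X_s)$ for $s\in[0,t)$, and the stochastic integral has a bounded integrand. Taking expectations and letting $s\uparrow t$,
\[
\mu_t(f)=\mu_0(P_tf)+\int_0^t\mu_s(h_s\cdot\nabla P_{t-s}f)\,\dd s .
\]
This extends to $f\in\sC$ by Lemma \ref{lem-ext} and dominated convergence, because $\|h_s\|_\infty$ and $\mu_s(U)$ are bounded on $[0,t]$. Subtract $\mi(f)=\mi(P_tf)$. For $g=P_{t-s}f$, Fubini's theorem, which applies by \eqref{DF}, gives
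\[
\mu_s(h_s\cdot\nabla g)=\nu_s(h_s\cdot\nabla g)+\mi(r_s\cdot\nabla g)+\nu_s(\bar Ag).
\]
This proves \eqref{id1}.

Next, insert the definition \eqref{eta}, change the order of integration, and use \eqref{Qeq}:
\begin{align*}
\int_0^t\eta_{t-s}(\bar AQ_sf)\,\dd s
&=\int_0^t\nu_u\Big(\bar A\Big[Q_{t-u}f-\int_0^{t-u}P_{t-u-s}\bar AQ_sf\,\dd s\Big]\Big)\dd u\\
&=\int_0^t\nu_u(\bar AP_{t-u}f)\,\dd u=\nu_t(f)-\eta_t(f).
\end{align*}
The change of order is allowed because, for fixed $t$ and $f$, the integrand $\nu_u(\bar AP_{t-u-s}\bar AQ_sf)$ is bounded by a multiple of $(t-u-s)^{-1/2}s^{-1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}(2)]
Put $\alpha=\lambda_P\wedge\frac32\lambda_Q$. Then $\alpha\wedge\lambda_Q=\lambda$ and $2\lambda-\alpha\ge\lambda/2$. Define
\[
J(t)=\int_0^t\frac{e^{-\alpha(t-s)}}{\sqrt{(t-s)\wedge1}}\,a(s)v(s)\,\dd s .
\]
Being the convolution of a locally integrable function with a locally bounded one, $J$ is continuous, and $J(0)=0$.

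The function $h_s\cdot\nabla P_{t-s}f$ is continuous. By \eqref{hr} and the second inequality in \eqref{compare}, the integrand in \eqref{id1} is therefore bounded in absolute value by
\[
K\big(a(s)v(s)+\mi(V)a(s)^2\big)\sup\frac{|\nabla P_{t-s}f|}V .
\]
Since $a\le v$ and $\alpha\le\lambda_P$, Lemma \ref{lem-smooth} gives
\begin{equation}\label{etaJ}
|\eta_t(f)|\le a_0\|P_tf\|_{V,\phi}+CJ(t)\|f\|_{V,\psi}.
\end{equation}

Fix $\delta>a_0$ and let $\tau=\inf\{t\ge0:J(t)\ge\delta e^{-\alpha t}\}\in(0,\infty]$. For $0<t<\tau$, estimate the first term of \eqref{etaJ} either by \eqref{Pexp} or by \eqref{smooth}. This gives the two bounds
\begin{equation}\label{etab}
|\eta_t(f)|\le C\delta e^{-\alpha t}\|f\|_{V,\phi},\qquad
|\eta_t(f)|\le\frac{C\delta e^{-\alpha t}}{\sqrt{t\wedge1}}\|f\|_{V,\psi}.
\end{equation}
Apply the first of them to $\bar AQ_sf$ in \eqref{id2}. With \eqref{Abound}, \eqref{Qdecay} and \eqref{L2}, we obtain
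\begin{equation}\label{diff}
|\nu_t(f)-\eta_t(f)|\le C\delta\|f\|_{V,\psi}\int_0^t\frac{e^{-\alpha(t-s)-\lambda_Qs}}{\sqrt{s\wedge1}}\,\dd s\le C\delta H(t)e^{-\lambda t}\|f\|_{V,\psi}.
\end{equation}
For the last step, note that
\begin{equation}\label{split}
(s\wedge1)^{-1/2}\le1+s^{-1/2}1_{\{s<1\}}.
\end{equation}
The integral is thus at most $e^{-\lambda t}(2+\min\{t,|\alpha-\lambda_Q|^{-1}\})$, and either $\alpha=\lambda_P$ or $\alpha-\lambda_Q=\lambda_Q/2$. Combining \eqref{etab} and \eqref{diff} and taking suprema over $f$, we find $C_0\ge1$ such that
\begin{equation}\label{av}
a(t)\le C_0\delta H(t)e^{-\lambda t},\qquad v(t)\le\frac{C_0\delta H(t)e^{-\lambda t}}{\sqrt{t\wedge1}},\qquad0<t<\tau .
\end{equation}

Suppose that $\tau<\infty$. Insert \eqref{av} into the definition of $J(\tau)$, and put $w(s)=(1+s)^2e^{-\lambda s/2}$. By \eqref{split} and $\int_0^\tau(s(\tau-s))^{-1/2}\dd s=\pi$,
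\[
\delta=e^{\alpha\tau}J(\tau)\le C_0^2\delta^2\int_0^\tau\frac{w(s)\,\dd s}{\sqrt{((\tau-s)\wedge1)(s\wedge1)}}
\le C_0^2\delta^2\Big(\int_0^\infty w(s)\,\dd s+(4+\pi)\sup w\Big)=:\frac{\delta^2}{\delta_0}.
\]
This is impossible if $\delta<\delta_0$. Hence $\tau=\infty$ whenever $a_0<\delta<\delta_0$. Letting $\delta\downarrow a_0$ in \eqref{av} proves \eqref{conv}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}(3)]
By \eqref{philow}, $\rho\le I_\phi^{-1}\le\phi(1)^{-1}$. Choose $C>C_0$ so large that
\[
\frac{1\vee(\lambda_P-\lambda_Q)^2}{16C^2\phi(1)}\le\delta_0 .
\]
Then each of the two smallness conditions implies $a_0<\delta_0$, whatever the value of $\epsilon$. Both conclusions now follow from \eqref{conv}, because
\[
H(t)\le1+t\le\frac{e^{\epsilon\lambda t}}{(\epsilon\lambda)\wedge1},\qquad\text{and}\qquad
H(t)\le\frac2{|\lambda_P-\lambda_Q|\wedge1}\quad\text{if }\lambda_P\ne\lambda_Q.\qedhere
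\]
\end{proof}

\section{Proof of the example}

\begin{proof}[Proof of Example \ref{exa}]
Take $\mi=\gamma$, $U(x)=(1+x^2)^{1/2}$, $V=1$ and $\phi(r)=r$, so that $\|\mu-\nu\|_{V,\phi}=2\mathbb W_1(\mu,\nu)$. Here $Z(x)=-x$ and
\[
D^F_\mu b(x,z)=\beta\sin(x^3)(\sin z-\mu(\sin)).
\]
Hence (A0)--(A4) hold with $F=|\beta|$. Since $P_t$ is the Ornstein--Uhlenbeck semigroup, \eqref{Pexp} holds with $\lambda_P=1$.

The operator $\bar A$ takes values in the odd functions and vanishes on them, while $P_t$ preserves parity. If $f_e$ denotes the even part of $f$, the solution of \eqref{Qeq} is therefore
\[
Q_tf=P_tf+\int_0^tP_{t-s}\bar AP_sf_e\,\dd s .
\]
Let $\gamma(f)=0$. The Hermite expansion gives $\|P_tf\|_2\le e^{-t}\|f\|_2$ and $\|P_sf_e\|_2\le e^{-2s}\|f\|_2$. By \eqref{PA} and the semigroup property, $\|\bar AP_sf_e\|_2\le C(s\wedge1)^{-1/2}e^{-2s}\|f\|_2$. As $\bar AP_sf_e$ has mean zero, we get $\|Q_tf\|_2\le Ce^{-t}\|f\|_2$. Thus Theorem \ref{thm}(2) applies with $\lambda_P=\lambda_Q=1$.
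\end{proof}

\end{document}
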